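# Overdamped Quasinormal Modes of Noncommutative Geometry-inspired Wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent spectral computation found no overdamped quasinormal modes (QNMs) for the noncommutative geometry-inspired wormhole. We study this question analytically for all values of the rescaled mass $\mu$, all multipoles, and scalar, electromagnetic and vector-type gravitational perturbations. Overdamped modes are absent outside a countable set of masses. However, for every spin and multipole they do occur at infinitely many masses. Their frequencies belong to a discrete set that does not depend on $\mu$. We classify all sufficiently damped ones, determine their parities, and locate the masses at which they appear. The number of such modes up to mass $\mu$ grows like $\lambda_*\mu^2$, where $\lambda_*\approx0.7285$ is the same for all spins and multipoles. We also show that each simple QNM approaches its classical value at the exact rate $\mu^2e^{-\mu^2}$.

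## I. Introduction

Traversable wormholes go back to Ellis and Bronnikov [1, 2], and their static theory was organised by Morris and Thorne [3]. In models inspired by noncommutative geometry, a point source is replaced by a Gaussian of width $\sqrt\theta$ [4]. Garattini and Lobo used such a source to construct a wormhole [5]. When its mass is large compared with $\sqrt\theta$, it approaches the Schwarzschild wormhole, which has $g_{tt}=-1$ and a constant shape function.

Batic, Dutykh and Jamal Beek [6] computed the QNMs of this wormhole with a Chebyshev method. They reported that there are no overdamped modes, meaning modes with purely imaginary frequency, and that the spectrum tends to the classical one at large mass. Their tables cover the masses $\mu=1.905$, $1.91$ and $10^3$.

Overdamped modes are delicate because the negative imaginary axis is a branch cut of the Green function. Batic, Dutykh and Sukaiti [7] have shown, for the Schwarzschild black hole, that endpoint regularity of the kind imposed in spectral schemes does not select outgoing solutions there. One has to work with the analytically continued Jost function.

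We borrow several ideas from black hole theory. The description of the cut by a single function, its strength, is taken from [8–11]. The analysis of large damping through the singularity at $r=0$ follows [12, 13, 11]. The role of the first Born term for rapidly decaying potentials is familiar from one-dimensional scattering [14]. For Kerr black holes, modes on the cut and modes crossing it were studied in [10, 15, 16]. To our knowledge, no analytic result on overdamped modes of the present wormhole is available.

In this work we prove that the absence of overdamped modes holds for all but countably many masses, and that it fails at an infinite sequence of masses which we determine asymptotically (Theorem VI.1). The reason is that the Gaussian leaves the strength of the cut unchanged, while it reflects highly damped waves with an amplitude that is very sensitive to $\mu$.

Section II introduces the metric and the Jost functions. Sections III and IV treat the Schwarzschild wormhole and the noncommutative wormhole. Section V contains the uniform estimates at large damping, Section VI the main theorem, and Section VII our conclusions.

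## II. The wormhole: metric and perturbation equations

The line element is $ds^2=-dt^2+dr^2/f+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$. With $x=r/2M$ and $\mu=M/\sqrt\theta$,

$$
f=f_\mu(x)=1-\frac{m(\mu x)}{x},\qquad m(w)=\frac4{\sqrt\pi}\int_0^w \tau^2e^{-\tau^2}d\tau .\tag{1}
$$

The Schwarzschild wormhole has $f_\infty=1-1/x$, and we label it by $\mu=\infty$.

The function $m-wm'$ vanishes at $0$, decreases on $(0,1)$ and then increases to $1$. It therefore has a single positive zero $w_e$. A wormhole exists for $\mu>\mu_e=w_e/m(w_e)=1.904\ldots$. Its throat $x_0<1$ is the largest zero of $f_\mu$. It satisfies $\mu x_0>w_e$ and is real analytic in $\mu$. For $x\ge x_0$ we have $0<xf_\mu'\le1$.

Let $\xi$ be proper distance, $d\xi=dx/\sqrt f$, and let a dot denote $d/d\xi$. Then $\ddot x=f'/2$, which is regular at the throat. Write $\Omega=2M\omega$ and $\gamma=i\Omega$. The perturbation equation of [6, 17] is

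$$
\ddot\psi=(\gamma^2+V_\mu)\psi,\qquad V_\mu=\frac L{x^2}+\frac{\beta f_\mu'}{2x},\qquad L=\ell(\ell+1),\tag{2}
$$

where $\beta=1,0,-5$ for $s=0,1,2$, and $\ell\ge s$. The bound on $xf_\mu'$ gives $V_\mu>0$, and $V_\mu$ is integrable in $\xi$. Throughout, $s$ and $\ell$ are fixed and constants may depend on them.

For $\mu=\infty$ we take $\xi=\xi_\infty(x)=\sqrt{x(x-1)}+\ln(\sqrt x+\sqrt{x-1})$. We denote by $X(\xi)$ the inverse function, extended evenly. For finite $\mu$ we choose the origin of $\xi$ so that, for $x\geq1$,

$$
\xi=\xi_\infty(x)+\Delta(x),\qquad \Delta(x)=\int_x^\infty\big(f_\infty^{-1/2}-f_\mu^{-1/2}\big)dx' .\tag{3}
$$

The throat then lies at a point $\xi=d(\mu)<\Delta(1)$, and $d(\infty)=0$.

Modes have parity $p=\pm1$ about the throat. Even modes are Case A of [6], and odd modes are Case B. Let $\phi_\pm$ solve (2) with $(\phi_+,\dot\phi_+)=(1,0)$ and $(\phi_-,\dot\phi_-)=(0,\gamma)$ at $\xi=d$. For $\operatorname{Re}\gamma\le0$, $\gamma\ne0$, let $\psi_{\rm out}\sim e^{\gamma\xi}$ be the outgoing solution. The Jost functions are

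$$
F_p(\gamma,\mu)=\gamma^{-1}W(\phi_p,\psi_{\rm out}),\qquad W(a,b)=a\dot b-\dot ab .\tag{4}
$$

They have no zeros in this half-plane. Indeed, a zero with $\operatorname{Re}\gamma<0$ would give $\gamma^2\int|\psi|^2=-\int(|\dot\psi|^2+V_\mu|\psi|^2)<0$, which is impossible. For imaginary $\gamma$, the conserved flux $\operatorname{Im}(\bar\psi\dot\psi)$ would vanish at the throat but not at infinity.

We shall continue $F_p$ to the Riemann surface of $\ln\gamma$. The QNMs are its zeros on the physical sheet $0\le\arg\gamma\le2\pi$. An **overdamped mode** is a zero with $\arg\gamma=0$, that is, $\Omega=-i\gamma$ with $\gamma>0$. The values of $F_p$ on the two edges of the cut are complex conjugates, so the choice of edge is immaterial.

## III. The branch cut of the Schwarzschild wormhole

For $\mu=\infty$, equation (2) reads

$$
x(x-1)\psi''+\tfrac12\psi'-\Big(\gamma^2x^2+L+\frac\beta{2x}\Big)\psi=0 .\tag{5}
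$$

Infinity is an irregular singular point of rank one. By the standard theory [18, Ch. 7], there is a unique solution $u$ with $u\sim e^{\gamma\xi}$ in the sector $|\arg x+\arg\gamma-\pi|<3\pi/2$. It decays along the central ray of this sector and is holomorphic in $\ln\gamma$. It continues $\psi_{\rm out}$, so that

$$F_+(\gamma,\infty)=\dot u(0)/\gamma,\qquad F_-(\gamma,\infty)=-u(0).$$

### A. The strength of the cut

Put $u_j(\xi,\gamma)=u(\xi,e^{ij\pi}\gamma)$. For $\gamma>0$ and real $\xi$, the solution $u_1\sim e^{-\gamma\xi}$ is positive, and $u_2=\overline{u_0}$. Both $u_0$ and $u_2$ are asymptotic to $e^{\gamma\xi}$ on the positive axis. Their difference is therefore a multiple of $u_1$:

$$
u_0-u_2=2i\,q(\gamma)\,u_1 .\tag{6}
$$

This defines the strength $q$ of the cut. It is real for $\gamma>0$. Since $W(u_0,u_1)=-2\gamma$, both $q$ and (6) continue holomorphically in $\ln\gamma$.

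### B. Large damping

Define

$$
r_0=\sqrt3,\quad r_1=2^{2/3}3^{1/6}\Gamma(\tfrac23)L\gamma^{-2/3},\quad r_2=-\sqrt3,\qquad \alpha_0=\alpha_2=\tfrac12,\quad\alpha_1=\tfrac16 .
$$

**Lemma III.1.** *As $\operatorname{Re}\gamma\to+\infty$ with $|\operatorname{Im}\gamma|\le1$ and $\arg\gamma\to0$,*

$$
F_p(\gamma,\infty)=p-r_se^{i\pi(\gamma-\alpha_s)}+O\big(|r_s||\gamma|^{-1/3}\big).\tag{7}
$$

*The positive zeros of $q$ have no finite accumulation point. The large ones are simple and form the sequence $\gamma_k=k+\alpha_s+O(k^{-1/3})$, with $k$ running through the large integers. The sign of $q'(\gamma_k)$ is that of $(-1)^kr_s$.*

**Proof.** In the upper half $x$-plane put $y=xe^{-i\pi}$ and $\zeta=i\pi/2-\xi$. Then

$$\zeta=\int_0^y\sqrt{\frac{\tau}{1+\tau}}\,d\tau=\tfrac23y^{3/2}\big(1+O(y)\big).$$

The negative $x$-axis is $\arg\zeta=0$. The segment $0<x\le1$ lies on $\arg\zeta=-3\pi/2$, with the throat at $|\zeta|=\pi/2$. Let $\mathcal C$ run from $\zeta=+\infty$ to $1/|\gamma|$, then clockwise along a circle to $\arg\zeta=-3\pi/2$, and then out to the throat. On $\mathcal C$,

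$$
V_\infty=\frac{\nu^2-1/4}{\zeta^2}+O(|\zeta|^{-4/3}),\qquad \nu=\tfrac16,\ \tfrac12,\ \tfrac76\quad\text{for } s=0,1,2 .
$$

With $z=\gamma\zeta$, the function $U=e^{-i\pi\gamma/2}u\sim e^{-z}$ satisfies

$$
U_{zz}=\Big(1+\frac{\nu^2-1/4}{z^2}+w\Big)U,\qquad \int_{\mathcal C}|w|\,|dz|=O(|\gamma|^{-2/3}).
$$

For $w=0$, two solutions are $Y(z)=\sqrt{2z/\pi}\,K_\nu(z)$ and $Y(ze^{i\pi})$. They have Wronskian $2$. On $\mathcal C$ they and their derivatives are $O(e^{-z})$ and $O(e^z)$, respectively. Moreover, $\operatorname{Re}z$ decreases on the first part of $\mathcal C$ and is bounded on the rest. The Volterra equation for $e^zU$ thus has a bounded kernel, and the $n$th term of its Neumann series is $O(|\gamma|^{-2n/3})$, together with its derivative.

For $s=0,2$ we keep only $Y$. The identity $K_\nu(z)=2\cos(\pi\nu)K_\nu(ze^{i\pi})-K_\nu(ze^{2i\pi})$ gives, at the throat,

$$U=e^{-z}+Se^z+O(|\gamma|^{-2/3}),\qquad S=-2i\cos\pi\nu=r_se^{-i\pi/2}.$$

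For $s=1$ we have $Y=e^{-z}$, and we also keep the first iterate $\int_\infty^z\sinh(z-z')\,w(z')e^{-z'}dz'$. Here $w=L/(\gamma y)^2$. Replacing $w$ by $(2/3)^{4/3}L\gamma^{-2/3}z^{-4/3}$ causes an error $O(1/|\gamma|)$. At the throat, the coefficient of $e^{-z}$ is then $1+O(1/|\gamma|)$. In the coefficient of $e^z$ we extend the path to infinity, again with error $O(1/|\gamma|)$, and rotate its end to $\arg z=-2\pi$. Hankel's integral gives $U=e^{-z}+Se^z+O(1/|\gamma|)$ with

$$
S=\tfrac12\big(\tfrac23\big)^{4/3}L\gamma^{-2/3}\,(e^{2\pi i/3}-1)\,2^{1/3}\,\Gamma(-\tfrac13)=r_1e^{-i\pi/6}.
$$

In all cases the corresponding formula holds for $U_z$. The throat is at $z=i\pi\gamma/2$, and (7) follows.

Since $u_2(0,\gamma)=\overline{u(0,\bar\gamma)}$, equations (6) and (7) give

$$
q(\gamma)\,u_1(0,\gamma)=r_s\big[\sin\pi(\gamma-\alpha_s)+O(|\gamma|^{-1/3})\big].
$$

The factor $u_1(0,\gamma)$ has no zeros in the strip, by Section II, and is positive for real $\gamma$. Rouché's theorem, conjugation symmetry and Cauchy's estimate now give the statements about large zeros. In particular $q\not\equiv0$.

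It remains to exclude accumulation at $\gamma=0$. The monodromy $\mathcal M$ of (5) around $|x|=2$ sends $u_0$ to $e^{i\pi\gamma}u_2$ and $u_1$ to $e^{-i\pi\gamma}u_3$. Using (6) twice, we find

$$
4q(\gamma)\,q(e^{i\pi}\gamma)=e^{i\pi\gamma}\,(2\cos\pi\gamma-\operatorname{tr}\mathcal M).
$$

The right side is entire in $\gamma$, and the left side is not identically zero. Their zeros therefore cannot accumulate at $0$. ∎

By (7), the Schwarzschild wormhole has no overdamped modes at large damping. For two of the spins it has none at all.

**Proposition III.2.** *For $s=0,2$, we have $F_p(\gamma,\infty)\ne0$ for all $\gamma>0$.*

**Proof.** Suppose that $F_p(\gamma,\infty)=0$. Then $u$ is a Frobenius solution at $x=1$, so on $0<x<1$ it is a constant multiple of a real function. On $x=-y<0$, the function $U$ is real and decays. The exponents at $x=0$ are $\frac12,1$ for $s=0$, and $-1,\frac52$ for $s=2$. The two real Frobenius solutions on $x<0$ thus acquire a relative phase $\pm i$ on passing to $x>0$. Hence $U$ contains only one of them.

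For $s=0$, put $y=\sinh^2(\tau/2)$ and $\Phi=y^{-1/2}U$. Then $\Phi_{\tau\tau}=[\gamma^2y^2+(\ell+\frac12)^2]\Phi$. A single Frobenius solution is even or odd in $\tau$, so $\Phi$ decays at both ends. This is impossible, because $\Phi\Phi_\tau$ is strictly increasing.

For $s=2$, put $\Phi=yU$ and $\varpi=y^{-5/2}(1+y)^{1/2}$. Then

$$
(\varpi\Phi')'=\frac{\varpi\,(\gamma^2y^2+L-2)}{y(1+y)}\,\Phi ,
$$

with exponents $0$ and $\frac72$ at $y=0$. Decay forces $\Phi\Phi'<0$. Hence $\Phi$ is the analytic solution, and we may take it decreasing and positive, with $\Phi(0)=1$.

Let $\chi=\sum c_ny^n$, $c_0=1$, be the analytic solution for $\gamma=0$. Its coefficients satisfy

$$(n+1)(n-\tfrac52)\,c_{n+1}=(\ell+2-n)(\ell-1+n)\,c_n .$$

So $\chi$ is a polynomial with negative leading coefficient, and it has a first positive zero $y_1$. On $(0,y_1)$ the function $\varpi\chi'$ increases, and $\chi'(y_1)<0$. Thus $\chi$ decreases there, and $g=(1+y)^{-1/2}\Phi\chi\le1$.

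The function $H=\varpi(\chi\Phi'-\chi'\Phi)$ obeys $H'=\gamma^2y^{-3/2}g$. Its expansion at $0$ contains only half-odd powers of $y$, so

$$
H(y_1)=\gamma^2\Big[\int_0^{y_1}y^{-3/2}(g-1)\,dy-2y_1^{-1/2}\Big]<0 .
$$

But $H(y_1)=-\varpi\chi'\Phi>0$, a contradiction. ∎

## IV. The noncommutative geometry-inspired wormhole

### A. Comparison with the classical potential

Let $\delta V(\xi)=V_\mu(\xi)-V_\infty(\xi)$, and put

$$
a_0=-1,\qquad a_1=\frac{L}{2\mu^4X^3(X-1)},\qquad a_2=5,\qquad \varepsilon=2\sqrt2\,\mu^2e^{-\mu^2}.
$$

We write $\sigma$ for the sign of $a_s$.

**Lemma IV.1.** *(a) Fix $\xi_1>0$. As $\mu X\to\infty$, uniformly for $\xi\ge\xi_1$ and $\mu>\mu_e$,*

$$
\delta V=\frac{2a_s}{\sqrt\pi}\mu^3e^{-\mu^2X^2}\big[1+O((\mu X)^{-2})\big],\qquad
\partial_\mu\delta V=-2\mu X^2\,\delta V\,\big[1+O((\mu X)^{-2})\big].
$$

*(b) As $\mu\to\infty$, we have $d=-\varepsilon+O(\varepsilon/\mu)$ and, for $d\le\xi\le1$,*

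$$
\delta V=-\frac{2\beta}{\sqrt\pi}\mu^3e^{-\mu^2X^2}+O(\varepsilon/\mu),\qquad |\partial_\mu d|+|\partial_\mu\delta V|=O(\mu^4e^{-\mu^2}).
$$

**Proof.** (a) Let $h=f_\mu-f_\infty$. For $x$ bounded away from $1$, integration by parts gives

$$
h\simeq\frac{2\mu}{\sqrt\pi}e^{-\mu^2x^2},\qquad h'\simeq-\frac{4\mu^3x}{\sqrt\pi}e^{-\mu^2x^2},\qquad \Delta\simeq\frac{e^{-\mu^2x^2}}{2\sqrt\pi\,\mu xf_\infty^{3/2}} .
$$

Here $\simeq$ allows a relative error $O((\mu x)^{-2})$. To the same accuracy, $\partial_\mu$ multiplies each of these three functions by $-2\mu x^2$. At fixed $\xi$, equation (3) gives $X-x\simeq\sqrt{f_\infty}\,\Delta$ and $\partial_\mu x=-\sqrt{f_\mu}\,\partial_\mu\Delta$. Regarding $V_\infty$ as a function of the radius,

$$
\delta V=\frac{\beta h'(x)}{2x}+\big[V_\infty(x)-V_\infty(X)\big].\tag{8}
$$

For $s=0,2$ the first term dominates by a factor of order at least $(\mu x)^4$. For $s=1$ only the bracket is present, and it is $\simeq2Lx^{-3}\sqrt{f_\infty}\,\Delta$. The same comparison applies to $\partial_\mu\delta V$. This proves (a).

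(b) The difference $\delta x=x(\xi)-X(\xi)$ satisfies

$$\delta\ddot x=O(|\delta x|)+\tfrac12h'(x).$$

By the formulas above, its data at $\xi=1$ are $O(\mu^Ce^{-\mu^2X(1)^2})$, with $X(1)>1$. As long as $|\delta x|\le\mu^{-4}$ on $[-1,1]$,

$$\tfrac12h'(x)=-\frac2{\sqrt\pi}\mu^3Xe^{-\mu^2X^2}\big[1+O(\mu^{-2})\big].$$

Gronwall's inequality gives $\delta x,\delta\dot x=O(\mu^3e^{-\mu^2})$, so that condition holds on all of $[-1,1]$.

Since $d^2(X^2)/d\xi^2=2-1/X$, we have $X^2\ge1+\xi^2/2$ and $X^2=1+\xi^2/2+O(\xi^4)$. Therefore

$$\int_0^1\tfrac12h'\,d\xi=-\frac\varepsilon2+O(\varepsilon/\mu),\qquad \int_0^1\xi|h'|\,d\xi=O(\varepsilon/\mu).$$

Integrating inward from $\xi=1$, we obtain $\delta x=O(\varepsilon/\mu)$ on $[0,1]$ and $\dot x(0)=\varepsilon/2+O(\varepsilon/\mu)$. Near $\xi=0$ we have $\ddot x=\frac12+O(\xi^2+\mu^3e^{-\mu^2})$. Hence $\dot x$ vanishes at $d=-\varepsilon+O(\varepsilon/\mu)$, and (8) gives the formula for $\delta V$.

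Finally, $\partial_\mu x$ solves a linear equation with bounded coefficient $f_\mu''/2$. Its source $\partial_\mu h'/2$ and its data at $\xi=1$ are $O(\mu^4e^{-\mu^2})$. Gronwall's inequality and $\partial_\mu d=-\partial_\mu\dot x/\ddot x$, evaluated at the throat, give the last bound. ∎

### B. Continuation of the Jost functions

For $\operatorname{Re}\gamma<0$, the solutions $\psi_{\rm out}$ and $u$ have the same asymptotics, so $\gamma F_p=\lim_{\xi\to\infty}W(\phi_p,u)$. The derivative of this Wronskian is $-\delta V\phi_pu$. Hence, for any $\xi_0\ge d$,

$$
\gamma F_p(\gamma,\mu)=W(\phi_p,u)\big|_{\xi_0}-\int_{\xi_0}^\infty\delta V\,\phi_p\,u\,d\xi .\tag{9}
$$

The integral converges for every $\gamma$ because $\delta V$ has Gaussian decay. It therefore gives the required continuation.

The function $F_p$ is also real analytic in $\mu>\mu_e$. Indeed, $(\phi_p,\dot\phi_p)$ at $x=2$ is real analytic in $\mu$. For $x\ge2$ this pair solves a first-order system in $x$ whose coefficients are holomorphic near any real $\mu>\mu_e$ and differ from the classical ones by $O(e^{-x^2})$. Its Wronskian with $(u,\dot u)$, taken at the same $x$, therefore converges locally uniformly in complex $\mu$ and $\gamma$. For real $\mu$ the limit is $\gamma F_p$.

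For $\gamma>0$ we have $\operatorname{Im}u=qu_1$ by (6). The limit of $W(\phi_p,u_1)$ is the Wronskian of $\phi_p$ with the decaying solution of (2). That solution is positive and decreasing, since $V_\mu>0$. Evaluating the Wronskian at the throat, we obtain

$$
\operatorname{Im}F_p(\gamma,\mu)=-q(\gamma)\,P_p(\gamma,\mu),\qquad P_p>0 .\tag{10}
$$

Thus an overdamped mode, at any mass, requires $q(\gamma)=0$.

### C. The large-mass limit

**Proposition IV.2.** *Put $b_+=\gamma+L/\gamma$ and $b_-=\gamma$. As $\mu\to\infty$, locally uniformly in $\ln\gamma$,*

$$
F_p(\gamma,\mu)=F_p(\gamma,\infty)+\varepsilon\,b_p\,F_{-p}(\gamma,\infty)+O(\varepsilon/\mu).\tag{11}
$$

*For each fixed $\gamma>0$, therefore, $F_p(\gamma,\mu)\neq0$ when $\mu$ is large. A simple classical QNM $\gamma$ is displaced by*

$$-\varepsilon\,b_p\,\frac{F_{-p}(\gamma,\infty)}{\partial_\gamma F_p(\gamma,\infty)}+O(\varepsilon/\mu),$$

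*and the coefficient of $\varepsilon$ is nonzero.*

**Proof.** Take $\xi_0=d$ in (9). By Lemma IV.1, the integral equals $-\frac12\beta\varepsilon\,\phi_p(d)u(0)+O(\varepsilon/\mu)$. Up to the same error,

$$u(d)=u(0)-\varepsilon\dot u(0),\qquad \dot u(d)=\dot u(0)-\varepsilon\big(\gamma^2+L+\tfrac\beta2\big)u(0).$$

The terms containing $\beta$ cancel, which gives (11).

The two classical Jost functions have no common zero, because $u\not\equiv0$. Also $b_p$ vanishes only for imaginary $\gamma$, where there are no QNMs. The remaining statements follow from (11) and Rouché's theorem. ∎

## V. Uniform estimates at large damping

In this section $\gamma=\gamma_k$ is a large zero of $q$. Then $u$ and $F_p(\gamma,\mu)$ are real for every $\mu$.

For large $\mu$, including $\mu=\infty$, the integral of $V_\mu$ is uniformly bounded. The Volterra equation starting at the throat gives

$$
\phi_p=\tfrac12\big(e^{\gamma(\xi-d)}+p\,e^{-\gamma(\xi-d)}\big)+O\big(\gamma^{-1}e^{\gamma(\xi-d)}\big),\qquad \dot\phi_p=O\big(\gamma e^{\gamma(\xi-d)}\big).\tag{12}
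$$

For $\mu=\infty$ we have $u=F_+\phi_--F_-\phi_+$. By (7), the $F_\pm$ are bounded and $F_+-F_-\to2$. Hence, for any fixed $\xi_1>0$, as $k\to\infty$,

$$
|u|+|\dot u|/\gamma=O(e^{\gamma|\xi|}),\qquad u=e^{\gamma\xi}(1+o(1))\ \text{ uniformly on }\xi\ge\xi_1 .\tag{13}
$$

### A. Damping large compared with $\mu^2$

**Lemma V.1.** *There is $C_0\ge1$ such that $\sigma F_p(\gamma_k,\mu)<0$ whenever $\mu>\mu_e$ and $\gamma_k\ge C_0\mu^2$.*

**Proof.** The quantity $\Delta(1)$ is bounded for $\mu>\mu_e$. By Lemma IV.1(a), we can therefore fix $\xi_2\ge1$ such that $\xi_2>d$ and $\sigma\delta V\ge e^{-2\mu^2X^2}$ on $\xi\ge\xi_2$, for all $\mu>\mu_e$.

Put $n=\phi_p(\xi_2)+\dot\phi_p(\xi_2)/\gamma$. Both terms are positive, and $V_\mu>0$ implies $\phi_p\ge n\sinh\gamma(\xi-\xi_2)$ for $\xi\geq\xi_2$. Use (9) with $\xi_0=\xi_2$. By (13), the integrand has the sign $\sigma$. Keeping only its part on $[\xi_2+1,\xi_2+2]$, we get

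$$
\sigma\gamma F_p\le n\,e^{\gamma\xi_2}\Big(C\gamma-\tfrac16e^{2\gamma-C'\mu^2}\Big),
$$

with $C,C'$ independent of $\mu$ and $k$. This is negative if $C_0$ is large enough. ∎

### B. Damping at most of order $\mu^2$

**Lemma V.2.** *As $k\to\infty$, uniformly for $\mu^2\ge\gamma_k/C_0$,*

$$
\sigma F_p(\gamma_k,\mu)=\sigma F_p(\gamma_k,\infty)-I+E,\qquad |E|+|\partial_\mu E|=O(e^{-\mu^2/2}),\tag{14}
$$

*where $I>0$, $\partial_\mu I\le-\mu I$, and, with $\xi_1=1/(8C_0)$,*

$$
I=(1+o(1))\frac{\mu^3}{\sqrt\pi\,\gamma_k}\int_{\xi_1}^\infty|a_s|\,e^{2\gamma_k\xi-\mu^2X^2}d\xi .\tag{15}
$$

**Proof.** Use (9) with $\xi_0=d$, and set $I=\sigma\gamma^{-1}\int_{\xi_1}^\infty\delta V\phi_pu\,d\xi$. Since $\gamma|d|\to0$, formula (15) follows from (12), (13) and Lemma IV.1(a).

The derivative $\partial_\mu\phi_p$ solves (2) with source $(\partial_\mu\delta V)\phi_p$. Its value and slope at the throat are $-(\partial_\mu d)\dot\phi_p$ and $-(\partial_\mu d)\ddot\phi_p$. By Lemma IV.1 and (12), it is $O(e^{-\mu^2/2}e^{\gamma\xi})$. Consequently, $\partial_\mu$ multiplies the integrand of $I$ by $-2\mu X^2(1+o(1))$. This gives $\partial_\mu I\le-\mu I$.

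The remainder $E$ consists of the integral over $[d,\xi_1]$ and the change of the boundary term between $0$ and $d$. On $[d,\xi_1]$ we have $e^{2\gamma\xi}\le e^{\mu^2/4}$. Lemma IV.1(b) then bounds both contributions, and their $\mu$-derivatives, by $O(\mu^Ce^{-3\mu^2/4})$. ∎

To evaluate (15), define

$$
\lambda_*=\min_{\xi>0}\frac{X(\xi)^2}{2\xi},\qquad A=\frac1{\lambda_*}\sqrt{\frac{2x_*}{2x_*-1}},
$$

where $\xi_*$ is the minimiser and $x_*=X(\xi_*)$. In the parametrisation $X=\cosh^2(\tau/2)$, $\xi=(\tau+\sinh\tau)/2$, the minimiser solves $2\sinh\tau\,(\tau+\sinh\tau)=(1+\cosh\tau)^2$. Thus $\xi_*\approx1.314$, $x_*\approx1.384$ and $\lambda_*\approx0.7285$.

Put $\eta=\gamma_k-\lambda_*\mu^2$. The exponent in (15) is $2\eta\xi-\mu^2(X^2-2\lambda_*\xi)$. The function in parentheses is nonnegative, vanishes only at $\xi_*>\xi_1$, and has second derivative $2-1/X\ge1$. Laplace's method gives

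$$
I=A\,|a_s(x_*)|\,e^{2\xi_*\eta}\,(1+o(1))\qquad\text{for }\eta=O(\ln\mu).\tag{16}
$$

## VI. Results

**Theorem VI.1.** *Fix $s\in\{0,1,2\}$ and $\ell\ge s$.*

*(i) At every mass $\mu>\mu_e$, an overdamped frequency must have the form $\Omega=-i\gamma$, where $\gamma$ is a zero of the $\mu$-independent function $q$. The large zeros are $\gamma_k=k+\alpha_s+O(k^{-1/3})$, with $\alpha_0=\alpha_2=\frac12$ and $\alpha_1=\frac16$.*

*(ii) For every sufficiently large $k$, the frequency $-i\gamma_k$ is a QNM of parity $p$ at exactly one mass $\mu_{k,p}>\mu_e$ in the cases listed below, and at no mass in any other case.*

| $s$ | $k$ | parity | $B$ |
|---|---|---|---|
| $0$ | even | $p=\pm1$ | $A/(\sqrt3-p)$ |
| $1$ | any | $p=+1$ | $A\lambda_*^2L\,/\,[2k^2x_*^3(x_*-1)]$ |
| $2$ | even | $p=\pm1$ | $5A/(\sqrt3+p)$ |

*As $k\to\infty$,*

$$
\lambda_*\mu_{k,p}^2=k+\alpha_s+\frac{\ln B}{2\xi_*}+o(1).\tag{17}
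$$

*(iii) For each $\mu_1>\mu_e$, all masses $\mu\ge\mu_1$ together carry only finitely many overdamped modes besides those in (ii). The number of overdamped modes with mass in $[\mu_1,\mu]$ is therefore $\lambda_*\mu^2+O(\ln\mu)$. Outside a countable set of masses, there is no overdamped mode of any spin or multipole.*

*(iv) Each mode in (ii) is a simple zero of $F_p$, and it crosses the negative imaginary axis transversally as $\mu$ passes through $\mu_{k,p}$. For $s=0,2$, a pair of oscillating QNMs $\Omega,-\bar\Omega$ enters the physical sheet there as $\mu$ increases. For $s=1$, the pair enters for odd $k$ and leaves for even $k$.*

**Proof.** (i) This follows from (10) and Lemma III.1.

(ii) Put $G(\mu)=\sigma F_p(\gamma_k,\mu)$. By (7), up to $o(1)$,

$$
G(\infty)=\begin{cases}(-1)^k\sqrt3-p,& s=0,\\ p,& s=1,\\ (-1)^k\sqrt3+p,& s=2.\end{cases}
$$

So $|G(\infty)|>\frac12$ for large $k$, and $G(\infty)>0$ precisely in the listed cases. By Lemma V.1, $G(\mu)<0$ for $\mu_e^2<\mu^2\le\gamma_k/C_0$.

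If $G(\infty)<0$, then (14) shows that $G(\mu)<0$ for all larger masses as well. There is then no mode.

If $G(\infty)>0$, then $G$ has a zero, because $G(\mu)\to G(\infty)$ by (11). At any zero, (14) gives $I>\frac14$, and hence

$$\partial_\mu G\ge\mu/4-O(e^{-\mu^2/2})>0.$$

The zero is therefore unique.

To locate it, note that $B=A|a_s(x_*)|/G(\infty)$ up to a factor $1+o(1)$, when $\lambda_*\mu^2=k+O(\ln k)$. Fix $\delta>0$ and consider the two masses given by (17) with $o(1)$ replaced by $\pm\delta$. By (16), at these masses $I=G(\infty)e^{\mp2\xi_*\delta}(1+o(1))$. By (14), $G$ has opposite signs there for large $k$. This proves (17).

(iii) By Lemma III.1, only finitely many zeros $\gamma$ of $q$ are not covered by (ii). For each of them, $F_p(\gamma,\cdot)$ is real analytic on $(\mu_e,\infty)$, and it is nonzero at large $\mu$ by Proposition IV.2. It thus has finitely many zeros in $[\mu_1,\infty)$. The count follows from (17). Countability follows by letting $\mu_1\downarrow\mu_e$ and taking the union over $s$ and $\ell$.

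(iv) At $(\gamma_k,\mu_{k,p})$, equation (10) gives $\operatorname{Im}\partial_\gamma F_p=-q'(\gamma_k)P_p\ne0$, so the zero is simple. The derivative $\partial_\mu F_p$ is real and has the sign $\sigma$. Along the curve of zeros given by the implicit function theorem,

$$
\frac{d\operatorname{Re}\Omega}{d\mu}=\operatorname{Im}\frac{d\gamma}{d\mu}=\frac{\partial_\mu F_p\;\operatorname{Im}\partial_\gamma F_p}{|\partial_\gamma F_p|^2}.
$$

By Lemma III.1, its sign is that of $-\sigma(-1)^kr_s$. This is positive for $s=0,2$ with $k$ even. For $s=1$ it is positive exactly when $k$ is odd. Near the edge $\arg\gamma=0$, the physical sheet is $\operatorname{Im}\gamma\geq0$. The mirror mode follows by conjugation. ∎

**Remark.** For $s=2$ we have used the potential of [6]. Another axial potential in use is $(L-2+2f)/x^2-f'/(2x)$ [19]. It is also positive and has the same Schwarzschild limit. For it, the coefficient $\beta$ in (8) and Lemma IV.1(b) becomes $-1$, so that $a_2=1$ and $b_+=\gamma+(L-2)/\gamma$. The extra term $2h/x^2$ in $\delta V$ lies within the stated errors. Theorem VI.1 then holds with $5A$ replaced by $A$.

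## VII. Conclusions and outlook

The absence of overdamped modes reported in [6] is a generic property of the noncommutative wormhole, but it does not hold at every mass. In every spin and multipole sector, infinitely many masses carry a purely imaginary QNM. At each of the masses $\mu_{k,p}$, a pair of ordinary modes meets the branch cut. For $s=0,2$ these modes are entirely due to the smearing, since the classical wormhole has no overdamped modes.

This is consistent with the numerical findings of [6]. The exceptional masses of each sector are isolated, so a computation at a few chosen masses is not expected to meet them. It is also consistent with the classical limit. Each fixed simple mode converges at the rate $\mu^2e^{-\mu^2}$, while the overdamped modes occur at the receding damping $|\Omega|\sim\lambda_*\mu^2$.

Some questions remain open. The threshold for $k$ in Theorem VI.1 is not explicit, so we have not located the low-lying exceptions or decided the three particular masses tabulated in [6]. We have not excluded accumulation of exceptional masses at $\mu_e$. For the classical wormhole with $s=1$, we have shown only that each multipole has at most finitely many overdamped modes. Finally, our results concern equation (2) and do not address polar perturbations of the supporting matter.
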